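\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Corrugated surfaces of arbitrary shape and multiphase quasiclassical Weierstrass representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiphase quasiclassical Weierstrass representation is constructed and justified. If the Jacobi metric of a positive potential $p$ is simple, then every smooth map into $\R^3$ lies within $O(\ep)$ of a conformal immersion whose Dirac potential is exactly $p/\ep$. The order $\ep$ is optimal for every nonconstant map. For some positive potentials with a non-simple metric the approximation fails.
\end{abstract}

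\section{Introduction}

Corrugation is a classical way to give a surface a prescribed local geometry without changing its overall shape. Nash and Kuiper used it to prescribe the metric [1,2]. In the generalized Weierstrass representation (GWR) of surfaces in $\R^3$ the natural local datum is different. It is the potential of a Dirac operator or, equivalently, the mean curvature half-density (see \textit{e.g.} [3--5]).

Konopelchenko [6] studied the GWR for potentials which have the form $p(\xi)/\ep$ in the slow variable $\xi$. A formal WKB expansion with one phase led him to highly corrugated surfaces. An extension to $\R^4$, also formal, was given in [7]. On the scale of the modulation the surfaces of [6] are, to leading order,
\begin{equation}\label{old}
X^1+iX^2=\ep A(\xi)e^{-2iS(\xi)/\ep},\qquad X^3=B(\xi).
\end{equation}
Hence all of them collapse onto a straight segment as $\ep\to0$.

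Here we show that the same potentials produce every shape. We first construct exact surfaces with countably many phases,
\begin{equation}
X=Y(\xi)+\ep F\Big(\frac{S_1}{\ep},\frac{S_2}{\ep},\dots;\xi\Big)+O(\ep),
\end{equation}
where $Y$ and $F$ are explicit and the remainder is estimated together with its first derivatives (Theorem 2). The one-phase case justifies (\ref{old}).

The main result, Theorem 3, says that the limit shape $Y$ is arbitrary. We assume that $p>0$ and that the Jacobi metric $4p^2|d\xi|^2$ is simple. Locally this holds for every smooth positive $p$. Let $\dist_\ep(Y)$ be the uniform distance from a smooth map $Y$ to the surfaces with potential exactly $p/\ep$. Theorems 3 and 4 give
\begin{equation}
c\,\ep\sup\frac{|dY|}{p}-o(\ep)\ \le\ \dist_\ep(Y)\ \le\ C\ep\,\|Y\|_{C^{24}} .
\end{equation}
Moreover, for all $Y$ in a bounded set the induced metrics can be kept arbitrarily close, in ratio, to one smooth metric. Theorem 5 shows that positivity of $p$ alone does not suffice.

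Finite sums of plane waves for a constant potential were used by Heller to classify Dirac tori [8]. Her closing conditions correspond to $dY=0$. The link between products of high-frequency solutions and the geodesic ray transform is familiar in inverse problems [9,10], and our correction of WKB solutions adapts the positive commutator argument used in [10]. The integral representation in Section 4 is a form of the known surjectivity of the adjoint ray transform [11,12]. We derive it, with the bounds we need, by the method of Pestov and Uhlmann [11]. The sharp order $\ep$ comes from replacing this integral by an exact, rapidly convergent sum over pairwise transversal families of rays. Its terms are curved analogues of the ridge functions of tomography [13].

\section{Generalized Weierstrass representation in quaternionic form}

Let $p$ be a real function of $z\in\C$, and let $\Psi,\Phi$ solve the Dirac equation
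\begin{equation}\label{dirac}
\Psi_z=p\Phi,\qquad \Phi_{\bar z}=-p\Psi
\end{equation}
in a simply connected domain. Consider the equations
\begin{equation}\label{gwr}
d(X^1-iX^2)=i(\Phi^2dz-\Psi^2d\bar z),\qquad
dX^3=-(\overline\Psi\Phi\,dz+\Psi\overline\Phi\,d\bar z).
\end{equation}

\begin{theorem} {\bf [3].}
The right-hand sides of (\ref{gwr}) are closed. Wherever $u=|\Psi|^2+|\Phi|^2$ is positive, $X$ is a conformal immersion with metric $u^2|dz|^2$ and mean curvature $H=2p/u$.
\end{theorem}

Take a potential $p(\ep z)$, pass to $\xi=\xi_1+i\xi_2=\ep z$ and multiply $X$ by $\ep$. The result is the GWR with potential $p(\xi)/\ep$. As in [5], we write it with the quaternion units $i,j,k$. Put
\[
n=2p,\quad \psi=\Psi+j\Phi,\quad X=iX^3+jX^1+kX^2,\quad D=j\partial_1+k\partial_2 .
\]
Then (\ref{dirac}) and (\ref{gwr}) become
\begin{equation}\label{q}
\ep D\psi=n\psi,\qquad dX=\bar\psi\,(i\,d\xi\,j)\,\psi=\bar\psi\,(k\,d\xi_1-j\,d\xi_2)\,\psi ,
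\end{equation}
and one has
\begin{equation}\label{lap}
u=|\psi|^2,\qquad Hu=\frac n\ep,\qquad
\Delta X=\frac{2n}{\ep}\,\bar\psi i\psi=\frac{2n}{\ep}\,\frac{\partial_1X\times\partial_2X}{u}.
\end{equation}
Solutions may be multiplied on the right by constant quaternions. In particular, dilations of $X$ do not change the potential.

Let $G\subset\C$ be a closed Jordan domain with smooth boundary. We set
\[
\dist_\ep(Y)=\inf_X\ \sup_{\inter G}|X-Y|,
\]
where $X$ runs over all maps given by (\ref{q}) in $\inter G$. Zeros of $\psi$ are allowed here, but our upper bounds will be realized by immersions.

In Sections 3 and 4 we assume the following.

\medskip\noindent
\textbf{(S)} $G$ lies in the interior of a closed smooth Jordan domain $\Omega$ on which $n$ is smooth and positive, and the metric $g=n^2|d\xi|^2$ is \emph{simple} on $\Omega$. That is, $\partial\Omega$ is strictly convex and the exponential map at each point is a diffeomorphism onto $\Omega$.
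\medskip

Any smooth $n>0$ satisfies (S) on small discs, and a constant $n$ satisfies it for every $G$. It also holds if $\Delta\log n\ge0$ and $\partial\Omega$ is strictly convex for $g$ (see [14] for simple metrics). Maximal geodesics of $\Omega$ will be called \emph{chords}.

We fix a closed smooth Jordan domain $G_1\subset\inter\Omega$ with $G\subset\inter G_1$. We also fix a compact smooth domain $K\subset\inter\Omega$ which contains every arc of a chord running from the midpoint of that chord to a point of $G_1$.

\section{Multiphase quasiclassical Weierstrass representation}

A \emph{ray family} is a pair of smooth real functions $(S,B)$ on $\inter\Omega$ such that
\begin{equation}\label{fam}
\nabla S=n(\cos\varphi,\sin\varphi),\qquad \nabla B=\rho(-\sin\varphi,\cos\varphi),\qquad \rho>0 .
\end{equation}
Thus $S$ solves the eikonal equation. The rays, \textit{i.e.} the integral curves of $\nu=(\cos\varphi,\sin\varphi)$, are chords. The function $B$ is constant along them, and $\operatorname{div}(\rho\nu)=0$. A set of ray families is \emph{bounded} if $\nabla S$, $\log\rho$ and each of their derivatives are uniformly bounded on each compact subset of $\inter\Omega$.

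\medskip\noindent\textit{Approximate solutions.}
The quaternion $\kappa=(1-k)/\sqrt2$ satisfies
\begin{equation}\label{kappa}
j\kappa=-\kappa i,\qquad \bar\kappa j\kappa=-i,\qquad \bar\kappa k\kappa=k .
\end{equation}
To a ray family we attach the amplitude $a=\sqrt\rho\,e^{i\varphi/2}\kappa$. For $P=\ep D-n$ and a quaternion-valued function $b$ one has
\[
P(be^{iS/\ep})=(Lb+\ep Db)e^{iS/\ep},\qquad Lb=n(e^{i\varphi}j\,b\,i-b).
\]
By (\ref{kappa}), $L=0$ on $a\C$ and $L=-2n$ on $aj\C$. Write $[w'+jw'']=w'$ for $w',w''\in\C$, so that $b\in aj\C$ if and only if $[\bar ab]=0$. Since $D=(\partial_1+i\partial_2)j$, we find
\begin{gather*}
\bar a\,Da=\tfrac12\,\bar\kappa\,\big((\partial_1+i\partial_2)(\rho e^{-i\varphi})\big)\,j\kappa,\\
\bar aja=-\rho(i\cos\varphi+k\sin\varphi),\qquad \bar aka=\rho(k\cos\varphi-i\sin\varphi).
\end{gather*}
Therefore, for a complex function $c$,
\begin{equation}\label{transport}
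[\bar a\,D(ac)]=-\tfrac i2\,c\operatorname{div}(\rho\nu)-i\rho\,\partial_\nu c=-i\rho\,\partial_\nu c .
\end{equation}

Let $c\in C^4$ be constant along the rays. Define
\[
b_0=ac,\qquad b_1=\frac{Db_0}{2n}+ac_1,\qquad b_2=\frac{Db_1}{2n},
\]
where $c_1$ vanishes at the midpoints of the rays and solves
$i\rho\,\partial_\nu c_1=[\bar a\,D(Db_0/2n)]$. By (\ref{transport}), $Db_0$ and $Db_1$ lie in $aj\C$. Hence $Lb_0=0$, $Lb_1=-Db_0$, $Lb_2=-Db_1$, and
\[
P\big((b_0+\ep b_1+\ep^2b_2)e^{iS/\ep}\big)=\ep^3(Db_2)e^{iS/\ep}.
\]
Integration along the rays gives $\|b_1\|_{C^2(G_1)}+\|b_2\|_{C^1(G_1)}\le C\|c\|_{C^4(K)}$.

Now let $q=c+c'j$ be a quaternion-valued $C^4$ function, constant along the rays. Then $ae^{iS/\ep}q=ace^{iS/\ep}+(ac'e^{iS/\ep})j$, and the construction applies to both terms. We obtain a function $\tilde\psi$ such that, on $G_1$,
\begin{equation}\label{wkb}
|\tilde\psi-ae^{iS/\ep}q|\le C\ep\|q\|_{C^4(K)},\qquad |P\tilde\psi|\le C\ep^3\|q\|_{C^4(K)} .
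\end{equation}
The constant is uniform over a bounded set of ray families.

\medskip\noindent\textit{Exact solutions.}
We show that for small $\ep$ and every $f\in C(G_1)$ the equation $Pr=f$ has a solution in $\inter G_1$ with
\begin{equation}\label{solve}
\sup_G|r|\le C\ep^{-2}\sup_{G_1}|f| .
\end{equation}

Identify the quaternions with $\C^2$, scalars acting on the right. Extend $n$ to a smooth positive function on $\R^2$, constant outside a compact set. Then $P$ is symmetric, with semiclassical symbol $\sigma(\omega)-n$, where $\sigma(\omega)v=(\omega_1j+\omega_2k)vi$ and
\begin{equation}\label{cliff}
\sigma(\omega)\sigma(\omega')+\sigma(\omega')\sigma(\omega)=2\,\omega\cdot\omega' .
\end{equation}
Let $\Sigma=\{(\xi,\omega):\xi\in G_1,\ |\omega|=n(\xi)\}$. Choose a real function $e\in C_0^\infty(\R^4)$ which, near $\Sigma$, equals the $g$-length of the chord with direction $\omega$ at $\xi$, measured from its entry point up to $\xi$. On $\Sigma$ the flow of the Hamiltonian $|\omega|-n$ follows chords with $g$-speed $n$. So there
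\[
n^{-1}\omega\cdot\partial_\xi e+\nabla n\cdot\partial_\omega e=n .
\]
Let $E$ be the Weyl quantization of $e$. The operator $\frac i\ep(PE-EP)$ has principal symbol $h=\sigma(\partial_\xi e)+\nabla n\cdot\partial_\omega e$. If $\xi\in G_1$ and $\sigma(\omega)v=nv$, then (\ref{cliff}) and the last identity give $\langle hv,v\rangle=n|v|^2$. Also, $h=0$ for large $|\omega|$. By compactness, for large $C_1$ the matrix
\[
h+C_1(1+|\omega|^2)^{-1}(\sigma(\omega)-n)^2
\]
is uniformly positive for all $\omega$ and all $\xi$ near $G_1$. Adding a suitable nonnegative function of $\xi$ which vanishes on $G_1$ makes it uniformly positive everywhere. The second term is the principal symbol of $C_1P(1-\ep^2\Delta)^{-1}P$. The G\aa rding inequality [15] now yields, for $v\in C_0^\infty(\inter G_1)$ and in $L^2$ norms,
\[
\|v\|^2\le C\big(\ep^{-1}\|Pv\|\,\|v\|+\|Pv\|^2\big).
\]
Hence $\|v\|\le C\ep^{-1}\|Pv\|$. By the Hahn--Banach theorem, $Pr=f$ has a solution with $\|r\|_{L^2(G_1)}\le C\ep^{-1}\|f\|_{L^2(G_1)}$. The interior elliptic estimate on discs of radius $\ep$ gives $\sup_G|r|\le C(\ep^{-1}\|r\|_{L^2(G_1)}+\sup|f|)$. This proves (\ref{solve}).

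Consider now a finite or countable bounded set of ray families $(S_l,B_l)$. For each $l$ let $q_l$ be a quaternion-valued $C^4$ function which is constant along the rays of the $l$-th family. Put
\[
\mu_l=\|q_l\|_{C^4(K)},\qquad \gamma_{ll}=1,\qquad \gamma_{lm}=\min_G|\sin(\varphi_m-\varphi_l)|\quad(l\ne m).
\]
We assume that all $\gamma_{lm}$ are positive and that
\begin{equation}\label{sum}
\sum_{l,m}\mu_l\,\mu_m\,\gamma_{lm}^{-2}<\infty .
\end{equation}
In particular $\sum\mu_l<\infty$. Add the approximate solutions (\ref{wkb}) and remove the error by (\ref{solve}). This gives an exact solution of $P\psi=0$ in $\inter G_1$, smooth by ellipticity, such that
\begin{equation}\label{psi}
\psi=\sum_l a_le^{iS_l/\ep}q_l+O(\ep)\quad\text{uniformly on }G .
\end{equation}

We may take $\psi$ without zeros in $G$. Indeed, a single family with $q=1$ gives a bounded solution $\psi^\circ$ which does not vanish on $G$ for small $\ep$. The image of $G$ under $-(\psi^\circ)^{-1}\psi$ has measure zero in $\R^4$. Choose a quaternion $w$ outside this image with $|w|\le\ep$, and replace $\psi$ by $\psi+\psi^\circ w$.

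\medskip\noindent\textit{The surface.}
Put $\varphi_{lm}=(\varphi_m-\varphi_l)/2$, and define real forms $\zeta',\zeta''$ by $e^{-i(\varphi_l+\varphi_m)/2}d\xi=\zeta'+i\zeta''$. From (\ref{fam}) and (\ref{kappa}) one gets
\begin{gather*}
d(S_m-S_l)=2n\sin\varphi_{lm}\,\zeta'',\qquad d(S_m+S_l)=2n\cos\varphi_{lm}\,\zeta',\\
\bar a_l\,(i\,d\xi\,j)\,a_m=\sqrt{\rho_l\rho_m}\,(i\zeta''+k\zeta').
\end{gather*}
Substitute (\ref{psi}) into (\ref{q}). Up to $O(\ep)$, the form $dX$ is the sum over $l,m$ of
\begin{equation}\label{terms}
\sqrt{\rho_l\rho_m}\ \bar q_l\Big(i\zeta''e^{i(S_m-S_l)/\ep}+k\zeta'e^{i(S_m+S_l)/\ep}\Big)q_m .
\end{equation}
For $l=m$ one has $\rho_l\zeta''=dB_l$, and the first summand does not oscillate. These summands are closed, because $dq_l\wedge dB_l=0$. They define a map $Y$ by
\begin{equation}\label{Y}
dY=\sum_l\bar q_l\,i\,q_l\,dB_l .
\end{equation}
All remaining summands of (\ref{terms}) are obtained by differentiating the exponentials in $\ep F$, where
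\begin{equation}\label{F}
F=\sum_{l\ne m}\frac{\sqrt{\rho_l\rho_m}}{2n\sin\varphi_{lm}}\,\bar q_l\,e^{i(S_m-S_l)/\ep}q_m
-\sum_{l,m}\frac{\sqrt{\rho_l\rho_m}}{2n\cos\varphi_{lm}}\,\bar q_l\,j\,e^{i(S_m+S_l)/\ep}q_m .
\end{equation}
The sines and cosines in these denominators are at least $\gamma_{lm}/2$ in modulus. So, by (\ref{sum}), $F$ is bounded uniformly in $\ep$. For the same reason the terms of $\ep\,dF$ in which the derivative does not fall on an exponential add up to $O(\ep)$. Consequently $dX=dY+\ep\,dF+O(\ep)$.

We have proved the following statement.

\begin{theorem}
Assume (S), and let a bounded set of ray families and amplitudes $q_l$ as above satisfy (\ref{sum}). For $0<\ep\le\ep_0$ there is a smooth conformal immersion $X$ of $G$, with potential exactly $p/\ep$ and with spinor (\ref{psi}), such that
\[
\|X-Y-\ep F\|_{C^1(G)}\le C\ep,\qquad \sup_G|F|\le C .
\]
Here $Y$ and $F$ are given by (\ref{Y}) and (\ref{F}). The constants $\ep_0$ and $C$ depend only on $n$, the domains, the bounds for the families and a bound for the sum (\ref{sum}).
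\end{theorem}

One family with a complex $q$ of modulus one gives $Y=iB$ and $F=-\frac{\rho}{2n}\,j\,q^2e^{2iS/\ep}$, which is (\ref{old}). A quaternionic $q(B)$ bends the axis of this thin tube into a space curve with tangent $\bar qiq$. Two families give translation surfaces $Y=\Gamma_1(B_1)+\Gamma_2(B_2)$.

\section{Corrugated surfaces with a prescribed shape}

We now solve (\ref{Y}) for the amplitudes when $Y$ is given. Condition (\ref{sum}) forbids rays of different families to be parallel or opposite anywhere in $G$. Fans of rays issuing from boundary points are therefore unsuitable, since any two of them share a chord. We use an analogue of parallel lines instead.

\medskip\noindent\textit{Parallel families.}
Parametrize $\partial\Omega$ counterclockwise by $\R/2\pi\mathbb Z$. An oriented chord runs from $\theta-\alpha$ to $\theta+\alpha$ for unique $\theta\in\R/2\pi\mathbb Z$ and $\alpha\in(0,\pi)$. By simplicity, $\theta$, $\alpha$ and arclength are smooth coordinates on the bundle of directions over $\inter\Omega$.

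Fix an interior point $\xi$ and turn the direction $\varphi$ once. Both endpoints of the chord then go once around $\partial\Omega$ with positive speed. Hence $\partial\theta/\partial\varphi>0$, and $\varphi\mapsto\theta$ is a diffeomorphism of circles. Let $\varphi_\theta(\xi)$ be its inverse, lifted to a smooth real function. Let $B_\theta(\xi)$ be the corresponding value of $-\cos\alpha$.

The integral curves of $\nu_\theta=(\cos\varphi_\theta,\sin\varphi_\theta)$ are the chords with parameter $\theta$. The form $n(\cos\varphi_\theta\,d\xi_1+\sin\varphi_\theta\,d\xi_2)$ is $g$-dual to a unit geodesic field. Its differential therefore has zero contraction with that field, and in dimension two it vanishes. So this form equals $dS_\theta$ for some function $S_\theta$. The function $B_\theta$ is constant along the rays, has no critical points and increases to the left of $\nu_\theta$. Thus the pairs $(S_\theta,B_\theta)$ are ray families. They form a bounded set, since $\nu_\theta$ and $B_\theta$ are smooth and periodic in $\theta$.

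Reversal of chords gives $\varphi_{\theta+\pi}=\varphi_\theta+\pi$ and $B_{\theta+\pi}=-B_\theta$. Together with $\partial_\theta\varphi_\theta>0$ this implies, for some $c>0$,
\begin{equation}\label{trans}
|\sin(\varphi_\theta-\varphi_{\theta'})|\ge c\,\dist(\theta-\theta',\pi\mathbb Z)\quad\text{on }G .
\end{equation}

\medskip\noindent\textit{An integral representation.}
For $f\in C_0^\infty(\inter\Omega)$ and $V=V(\theta,\beta)$ define
\[
Tf(\theta,\beta)=\int_{B_\theta=\beta}\frac{f}{\rho_\theta}\,|d\xi|,\qquad
T^*V(\xi)=\int_0^\pi V(\theta,B_\theta(\xi))\,d\theta .
\]
These operators are adjoint by the coarea formula, and $Tf(\theta+\pi,-\beta)=Tf(\theta,\beta)$. We use two known facts about simple metrics.

(a) A smooth 1-form whose integrals over all chords vanish is exact [16].

(b) The normal operator of a geodesic ray transform with a smooth positive weight, taken with respect to smooth positive measures, is an elliptic classical pseudodifferential operator of order $-1$ in the interior [17, Proposition 2].

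Fact (b) applies to $T^*T$ on compact subsets of $\inter\Omega$. Fact (a) shows that $T$ is injective. Indeed, if $Tf=0$, then $f$ integrates to zero over each set $\{B_\theta<\beta\}$, and so over $\Omega$. Thus $f\,d\xi_1\wedge d\xi_2$ is the differential of a 1-form with compact support in $\inter\Omega$. By Stokes' theorem this form integrates to zero over every chord. It is exact by (a), so $f=0$.

Place $\Omega$ in a flat torus $\mathbb T^2$, and take a real $\chi\in C_0^\infty(\inter\Omega)$ equal to one on $G$. The operator
\[
\mathcal A=\chi T^*T\chi+(1-\chi)(1-\Delta)^{-1/2}(1-\chi)
\]
is symmetric and elliptic of order $-1$ on $\mathbb T^2$. An element $f$ of its kernel is smooth. Since both summands are nonnegative, it satisfies $T(\chi f)=0$ and $(1-\chi)f=0$, so $f=0$. Hence $\mathcal A:H^s\to H^{s+1}$ is invertible for all $s$. For a smooth function $Z$ on $\mathbb T^2$ put $RZ=T(\chi\mathcal A^{-1}Z)$. Using $H^{s+2}\subset C^s$, we obtain
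\begin{equation}\label{R}
Z=T^*RZ\ \text{ on }G,\qquad \|RZ\|_{C^s}\le C_s\|Z\|_{H^{s+3}},\quad s=0,1,2,\dots
\end{equation}

\medskip\noindent\textit{A discrete representation.}
Enumerate the dyadic multiples of $\pi$ in $[0,\pi)$ as $\theta_1=0,\ \theta_2=\pi/2,\dots$, so that for every $s$ the first $2^s$ terms are the multiples of $\pi/2^s$. We show that every $Z\in H^{24}(G)$ can be written on $G$ as
\begin{equation}\label{ridge}
Z=\sum_{l=1}^\infty W_l(B_{\theta_l}),\qquad \|W_l\|_{C^5[-1,1]}\le C\,l^{-8}\|Z\|_{H^{24}(G)} .
\end{equation}

Let $\|Z\|_{H^{24}(G)}=1$. Extend $Z$ to $\mathbb T^2$ by a bounded extension operator, and split its Fourier series into dyadic blocks $Z_r$, $r\ge0$. Then $\|Z_r\|_{H^s}\le C_s2^{r(s-24)}$. By (\ref{R}), the functions $V_r=RZ_r$ satisfy
\[
\|V_r\|_{C^5}\le C2^{-16r},\qquad \|V_r\|_{C^{28}}\le C2^{7r}.
\]
Let $N_0$ be a power of two and $N_r=4^rN_0$. Replace the integral $Z_r=T^*V_r$ by the Riemann sum
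\[
\frac{\pi}{N_r}\sum_{l\le N_r}V_r(\theta_l,B_{\theta_l}).
\]
The integrand is smooth and $\pi$-periodic in $\theta$, and the nodes are equally spaced. So the error in $C^{24}(G)$ is at most
\[
CN_r^{-4}\|V_r\|_{C^{28}}\le CN_0^{-4}2^{-r}.
\]
Fix $N_0$ so large that the sum of these errors has $H^{24}(G)$ norm at most $1/2$. Collect the terms with the same $l$ into
\[
\widetilde W_l=\sum_{r:\,N_r\ge l}\frac{\pi}{N_r}V_r(\theta_l,\cdot),\qquad
\|\widetilde W_l\|_{C^5}\le C\sum_{r:\,N_r\ge l}2^{-16r}\le Cl^{-8}.
\]
Then $Z-\sum\widetilde W_l(B_{\theta_l})$ has norm at most $1/2$ in $H^{24}(G)$. Apply the same procedure to this remainder and continue. Summing the resulting geometric series gives (\ref{ridge}).

\medskip\noindent\textit{The amplitudes.}
Let $Y:G\to\R^3$ satisfy $\|Y\|_{C^{24}(G)}\le1$. The equation $\bar q_liq_l=W_l'$ need not have a smooth solution at the zeros of $W_l'$. To avoid these zeros we add a large constant vector to $W_l'$ and almost cancel it by a second, nearby family.

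Let $\eta=\pi/(3\cdot2^s)$ with $s$ large, and put
\[
M_1=\eta^{-1},\qquad M_l=\eta^{-1/2}l^{-8}\ \ (l\ge2),\qquad
Y_*=i\sum_lM_l\,(B_{\theta_l}-B_{\theta_l+\eta}).
\]
Since $\|B_\theta-B_{\theta+\eta}\|_{C^{24}(G)}\le C\eta$, the norm $\|Y_*\|_{C^{24}(G)}$ is bounded independently of $\eta$. Apply (\ref{ridge}) to the components of $Y-Y_*$. This gives $\R^3$-valued functions $W_l$ with
\[
Y-Y_*=\sum_lW_l(B_{\theta_l}),\qquad \|W_l'/M_l\|_{C^4}\le C\eta^{1/2}.
\]
The map $q\mapsto\bar qiq$ is a submersion at $q=1$. So it has a smooth right inverse $Q$ near $i$, with $Q(i)=1$. For small $\eta$ we give the families with parameters $\theta_l$ and $\theta_l+\eta$ the amplitudes
\begin{equation}\label{amp}
q_l=\sqrt{M_l}\;Q\Big(i+\frac{W_l'(B_{\theta_l})}{M_l}\Big),\qquad \hat q_l=\sqrt{M_l}\;j ,
\end{equation}
respectively. As $\bar j\,i\,j=-i$, the right-hand side of (\ref{Y}) becomes
\[
\sum_l\Big(\big(M_li+W_l'(B_{\theta_l})\big)dB_{\theta_l}-M_li\,dB_{\theta_l+\eta}\Big)=dY_*+d(Y-Y_*)=dY .
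\]

Let us check (\ref{sum}). Given $l$ and $m$, let $2^r$ be the least power of two which is not smaller than $\max(l,m)$. The numbers $\pi$, $\theta_l$, $\theta_m$ and $\eta$ are integer multiples of $\eta/2^r$. The parameters of different families are distinct modulo $\pi$, because $\eta/\pi$ is not dyadic. By (\ref{trans}), two different families with indices $l,m$ therefore have $\gamma\ge c\eta/(2\max(l,m))$. The $C^4(K)$ norms of the amplitudes (\ref{amp}) are at most $C_\eta l^{-4}$. So the sum (\ref{sum}) does not exceed
\[
C_\eta\sum_{l,m}l^{-4}m^{-4}\max(l,m)^2<\infty .
\]
Theorem 2 applies, with constants which do not depend on $Y$.

It remains to find the metric. The two families with $l=1$, whose parameters are $\theta=0$ and $\theta=\eta$, dominate in (\ref{psi}). Labelling $a$, $S$ and $\rho$ by the value of $\theta$, we have
\[
\psi=\eta^{-1/2}\Big(a_0\big(e^{iS_0/\ep}+e^{iS_\eta/\ep}j\big)+O(\eta^{1/4})\Big)+O_\eta(\ep).
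\]
The modulus of $e^{iS_0/\ep}+e^{iS_\eta/\ep}j$ is identically $\sqrt2$. Hence
\[
u=2\eta^{-1}\rho_0\big(1+O(\eta^{1/4})\big)+O_\eta(\ep),\qquad \rho_0=|\nabla B_0| .
\]
Put $\Lambda=2/\eta$, and choose first $\eta$ and then $\ep$ small. We arrive at the main result.

\begin{theorem}
Assume (S). For every $\delta\in(0,1)$ there are $\Lambda,C,\ep_0>0$ with the following property. For every $Y:G\to\R^3$ with $\|Y\|_{C^{24}(G)}\le1$ and every $\ep\in(0,\ep_0]$ there is a smooth conformal immersion $X:G\to\R^3$, with metric $u^2|d\xi|^2$ and mean curvature $H$, such that on $G$
\[
Hu=\frac{2p}{\ep},\qquad |X-Y|\le C\ep,\qquad \Big|\frac{u}{\Lambda\rho_0}-1\Big|\le\delta .
\]
\end{theorem}

By dilation, $\dist_\ep(Y)\le C\ep\|Y\|_{C^{24}(G)}$ for all $Y\in C^{24}(G)$. By density, every continuous map $G\to\R^3$ is a uniform limit, as $\ep\to0$, of conformal immersions with potential $p/\ep$. For a given $\ep$ all these surfaces have positive mean curvature and the same Willmore density $4\ep^{-2}p^2d\xi_1d\xi_2$.

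If $p$ is constant and $\Omega$ is a round disc parametrized by the polar angle, then $B_\theta$ is affine and $\rho_0$ is constant. In this case $X$ is a Dirac surface in the sense of [8]. Its conformal factor and its mean curvature are both constant up to a relative error $O(\delta)$.

\section{Optimality of the rate and the role of the Jacobi metric}

In this section $n$ is any smooth positive function on $G$. We use the standard interior estimate which follows from the $L^4$ estimate for the Laplacian and interpolation [18, Section 9.5]. If a smooth map satisfies $|\Delta X|\le C_0|\nabla X|$ in the unit disc, then
\begin{equation}\label{int}
\|X\|_{W^{2,4}(|\xi|<1/2)}\le C\sup|X| .
\end{equation}
Recall that in dimension two $W^{2,4}$ embeds compactly into $C^1$.

Let $X$ be given by (\ref{q}) in the unit disc, with $\ep=1$ and $1/2\le n\le2$. We claim that there is an absolute constant $c>0$ such that, for every affine map $\ell$,
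\begin{equation}\label{aff}
\sup|X-\ell|\ge c\,|d\ell| .
\end{equation}
Suppose this is false. After translations and dilations we find such maps $X_m$ which converge uniformly to a linear map $\ell$ with $|d\ell|=1$. By (\ref{lap}) and (\ref{int}) they converge in $C^1$ on the disc $|\xi|<1/2$. So $\ell$ is conformal and has a unit normal $N$. By (\ref{lap}), $N\cdot\Delta X_m$ is bounded below there by a positive constant for large $m$. But $\Delta X_m\to0$ as distributions, a contradiction.

Now apply (\ref{aff}), after rescaling, to the disc of radius $\ep/n(\xi_0)$ about an interior point $\xi_0$ of $G$. Take for $\ell$ the first Taylor polynomial of $Y$ at $\xi_0$, which differs from $Y$ by $o(\ep)$ on that disc. This gives the lower bound.

\begin{theorem}
There is an absolute constant $c>0$ such that, for every smooth $p>0$ and every $Y\in C^1(G)$,
\[
\liminf_{\ep\to0}\ \ep^{-1}\dist_\ep(Y)\ \ge\ c\,\sup_G\frac{|dY|}{p}.
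\]
In particular, under (S), $\dist_\ep(Y)$ is exactly of order $\ep$ for every nonconstant smooth $Y$.
\end{theorem}

Finally, we show that some condition on $g$ is needed. Let $\inter G$ contain the annulus $1\le|\xi|\le2$, and let $n=1/|\xi|$ there. The metric $g$ makes this annulus a flat cylinder. In the coordinate $\log\xi=t+i\vartheta$ the spinor $\hat\psi=\overline{\xi^{1/2}}\,\psi$ is antiperiodic in $\vartheta$ and satisfies
\[
\ep D\hat\psi=\hat\psi,\qquad \partial_tX=\overline{\hat\psi}\,k\,\hat\psi .
\]
Expand it as
\[
\hat\psi=\sum_{m=1/2,\,3/2,\dots}\big(f_m(t)\cos m\vartheta+h_m(t)\sin m\vartheta\big).
\]
Since $D^2=-\Delta$, both $f_m$ and $h_m$ solve $f''=\lambda_mf$ with $\lambda_m=m^2-\ep^{-2}$. The mean of $\partial_tX$ over $\vartheta$ is $\sum A_m$, where $A_m=\frac12(\bar f_mkf_m+\bar h_mkh_m)$. Being quadratic in solutions of $f''=\lambda_mf$, these functions obey
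\begin{equation}\label{ode}
A_m'''=4\lambda_mA_m' .
\end{equation}

Suppose that $X\to Y$ uniformly along a sequence $\ep\to0$. Let $y(t)$, $0<t<\log2$, be the mean of $Y$ over $\vartheta$. Estimate (\ref{int}) on discs of radius $\ep$ gives $u\le C/\ep$ on the annulus, so $\sum|A_m|\le C/\ep$.

Let $m_*$ be an index nearest to $1/\ep$. All other indices satisfy $|\lambda_m|\ge1/(2\ep)$, and (\ref{ode}) gives $A_m'=(4\lambda_m)^{-2}A_m^{(5)}$ for them. Hence $\sum_{m\ne m_*}A_m'=O(\ep)$ as a distribution. It follows that $A_{m_*}'\to y''$ as distributions.

Pass to a subsequence along which $\lambda_{m_*}$ has a finite limit $\lambda$ or $|\lambda_{m_*}|\to\infty$. By (\ref{ode}), $y''''=4\lambda y''$ in the first case and $y''=0$ in the second. The function $y=t^4i$ satisfies neither equation. This proves our last result.

\begin{theorem}
Let $\inter G$ contain the annulus $1\le|\xi|\le2$, and let $p$ be a smooth positive potential equal to $1/(2|\xi|)$ on it. Let $Y$ be a smooth map equal to $(0,0,\log^4|\xi|)$ on this annulus. Then
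\[
\liminf_{\ep\to0}\dist_\ep(Y)>0 .
\]
\end{theorem}

So the hypothesis of simplicity cannot just be dropped from Theorem 3. The intermediate case of non-trapping metrics with conjugate points is not treated here, and the number of derivatives required of $Y$ has not been optimized. It would also be of interest to follow the limit shapes (\ref{Y}) under the dispersionless modified Veselov--Novikov flows considered in [6].

\section*{References}

\begin{enumerate}
\item J. Nash, $C^1$ isometric imbeddings, Ann. of Math., \textbf{60} (1954), 383--396.

\item N.H. Kuiper, On $C^1$-isometric imbeddings I, II, Indag. Math., \textbf{17} (1955), 545--556, 683--689.

\item B.G. Konopelchenko, Induced surfaces and their integrable dynamics, Stud. Appl. Math., \textbf{96} (1996), 9--51.

\item I.A. Taimanov, Two-dimensional Dirac operator and the theory of surfaces, Russian Math. Surveys, \textbf{61} (2006), 79--159.

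\item G. Kamberov, F. Pedit and U. Pinkall, Bonnet pairs and isothermic surfaces, Duke Math. J., \textbf{92} (1998), 637--644.

\item B.G. Konopelchenko, Corrugated surfaces with slow modulation and quasiclassical Weierstrass representation, arXiv:nlin/0606004 (2006).

\item B.G. Konopelchenko, Quasiclassical generalized Weierstrass representation and dispersionless DS equation, arXiv:0709.4148 (2007).

\item L. Heller, Dirac tori, arXiv:1401.7449 (2014).

\item G. Uhlmann and Y. Wang, The anisotropic Calder\'on problem for high fixed frequency, arXiv:2104.03477 (2021).

\item S. Ma, S.K. Sahoo and M. Salo, The anisotropic Calder\'on problem at large fixed frequency on manifolds with invertible ray transform, arXiv:2207.02623 (2022).

\item L. Pestov and G. Uhlmann, Two dimensional compact simple Riemannian manifolds are boundary distance rigid, Ann. of Math., \textbf{161} (2005), 1093--1110.

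\item G.P. Paternain and H. Zhou, Invariant distributions and the geodesic ray transform, arXiv:1511.04547 (2015).

\item B.F. Logan and L.A. Shepp, Optimal reconstruction of a function from its projections, Duke Math. J., \textbf{42} (1975), 645--659.

\item G.P. Paternain, M. Salo and G. Uhlmann, Geometric Inverse Problems, with Emphasis on Two Dimensions, Cambridge Univ. Press, Cambridge, 2023.

\item M. Zworski, Semiclassical Analysis, Amer. Math. Soc., Providence, 2012.

\item Yu.E. Anikonov and V.G. Romanov, On uniqueness of determination of a form of first degree by its integrals along geodesics, J. Inverse Ill-Posed Probl., \textbf{5} (1997), 487--490.

\item B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, J. Geom. Anal., \textbf{18} (2008), 89--108; arXiv:math/0702065.

\item D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer-Verlag, Berlin, 1983.
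\end{enumerate}

\end{document}
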